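\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{conjUL}{Hypothesis UL}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}
\title[Common values from products of three primes]
{Common values of $\phi(n)$ and $\sigma(m)$\\ from products of three primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and Pollack deduced from a uniform prime $k$-tuples conjecture that
Euler's function $\phi$ and the sum-of-divisors function $\sigma$ share
$x/(\log x)^{1+o(1)}$ values up to $x$. We give a short proof, in which every
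preimage is a product of three primes. Under the same hypothesis, it yields
$\gg x(\log x)^{-1}(\log\log x)^{-24}$ common values.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_\phi(x)$ and $V_\sigma(x)$ count the integers in $[1,x]$ that are values
of Euler's function $\phi$ and of the sum-of-divisors function $\sigma$,
respectively, and let $V_{\phi,\sigma}(x)$ count those that are values of both.
Erd\H{o}s \cite{erdos35} proved that
\begin{equation}\label{eq:erdos}
 V_\phi(x)=\frac{x}{(\log x)^{1+o(1)}}\qquad(x\to\infty).
\end{equation}
After several refinements, notably by Maier and Pomerance \cite{MP88}, Ford
\cite{ford98} found the order of magnitude of $V_\phi(x)$ and showed that
$V_\sigma(x)$ has the same order.

Much less is known about the intersection of the two ranges. Ford, Luca, and
Pomerance \cite{FLP10} settled a problem of Erd\H{o}s by showing that it is
infinite, and Garaev \cite{Ga} strengthened their lower bound to
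$V_{\phi,\sigma}(x)\ge\exp((\log\log x)^c)$ for every fixed $c$ and large $x$.
In the other direction, Ford and Pollack \cite{FP2} showed that
$V_{\phi,\sigma}(x)=o(V_\phi(x))$. The main theorem of their earlier paper
\cite{FP1} says that $V_{\phi,\sigma}(x)$ nevertheless obeys the estimate
\eqref{eq:erdos}, if one grants the following uniform version of Dickson's
conjecture.

\begin{conjUL}
Fix a positive integer $h$ and a real $A>0$, and let $x$ be large in terms of
$h$ and $A$. Let $a_iT+b_i$ $(1\le i\le h)$ be pairwise nonproportional
polynomials with integer coefficients, where $1\le a_i\le x^A$ and
$|b_i|\le x^A$. Then
\[
 \#\{1\le n\le x:\text{ every } a_in+b_i\text{ is prime}\}
 \gg_{A,h}\frac{x}{(\log x)^h}\prod_p\frac{1-\nu(p)/p}{(1-1/p)^h},
\]
where $\nu(p)$ counts the roots of $\prod_i(a_iT+b_i)$ modulo $p$.
\end{conjUL}

Our purpose is to give a short proof of that theorem. The proof also makes the
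$o(1)$ explicit. (That some sharpening is possible was remarked at the end of
\cite{FP1}.)

\begin{thm}\label{thm:main}
If Hypothesis UL holds, then for all large $x$,
\[
 V_{\phi,\sigma}(x)\gg\frac{x}{(\log x)(\log\log x)^{24}}.
\]
Hence, by \eqref{eq:erdos}, $V_{\phi,\sigma}(x)=x/(\log x)^{1+o(1)}$ as
$x\to\infty$.
\end{thm}

To reach the exponent $1+\epsilon$, Ford and Pollack solve $\phi(n)=\sigma(m)$
in integers modeled on the preimages of a typical totient, as described in
\cite{MP88,ford98}. The prime factors of $n$ and $m$ lie at a number of
different scales that grows as $\epsilon\to0$. One induction over the scales
constructs the solutions, and a second bounds their multiplicities. Throughout,
the number of prime factors of each shifted prime at each scale has to be
controlled.

Two observations remove this machinery. The first is that three primes are
enough: one large prime, and two whose logarithms are roughly
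$(\log x)^{1/(3\log3-2)}$. The second is that we can fix all of the prospective
common value except for three prime factors $q_0,q_1,q_2$, and apply Cauchy's
inequality to the sum over these three primes alone. The second moment then
comes down to counting the pairs of factorizations of one integer that have a
factor in common. There is no induction, and no factorization has to be
discarded as abnormal.

Several devices are taken from \cite{FP1}: linking primes $aq+1$ and $bq-1$
through a common prime $q$, making $a$ and $b$ multiples of $6$ to avoid local
obstructions, and giving the largest shifted primes a common factor free of
small primes. The use of moments of a restricted representation function is
also found there, as well as in \cite{MP88} and, for Carmichael's function, in
\cite{FLP14}. Besides the case $h=3$, $A=2$ of Hypothesis UL, the lower bound
uses only the classical upper bound sieve, Mertens' estimates, and Stirling's
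formula.

\subsection*{Notation}
The letters $p$ and $q$, with or without subscripts, denote primes, and
$\log_2x=\log\log x$. We always take $x$ to be sufficiently large. The
constants implied by $O$, $\ll$, $\gg$, and $\asymp$ are absolute unless a
subscript is shown.

\section{Proof of Theorem \ref{thm:main}}

We begin by describing the candidates for common values. Put
\[
 k:=\left\lfloor\frac{\log_2x}{\log3-2/3}\right\rfloor,\qquad
 y:=\exp(e^{k/3}),\qquad z:=y^k,
\]
so that
\begin{equation}\label{eq:sizes}
 k\asymp\log_2x,\qquad 3^k\asymp e^{2k/3}\log x,\qquad \log z=ke^{k/3}.
\end{equation}
Since $\log3-2/3>1/3$, we have $z=x^{o(1)}$.

Let $\cS$ be the set of products of $k$ distinct primes not exceeding $y$. Every
element of $\cS$ is at most $z$. Let $\cT$ be the set of positive integers
$t\le x^{1/4}$ with no prime factor $\le z^4$. For $s\in\cS$ and $t\in\cT$, let
$\cQ=\cQ(s,t)$ be the set of triples of primes $\bq=(q_0,q_1,q_2)$ with
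\[
 z<q_1\le z^2<q_2\le z^4,\qquad x^{1/2}<q_0\le\frac{x}{6^3stq_1q_2}.
\]
Our candidates are the integers
\begin{equation}\label{eq:v}
 v=6^3stq_0q_1q_2\le x.
\end{equation}
The prime factors of $s,q_1,q_2,t,q_0$ lie, respectively, in the disjoint
intervals
\[
 [2,y],\quad (z,z^2],\quad (z^2,z^4],\quad (z^4,x^{1/4}],\quad (x^{1/2},x].
\]
Thus \emph{different choices of $(s,t,\bq)$ give different integers $v$}.

Now fix $s$ and $t$; all estimates will be uniform in them. Let $\cD$ be the set
of triples of positive integers $\bd=(d_0,d_1,d_2)$ with $d_0d_1d_2=st$ and
$t\mid d_0$. Such a triple amounts to an assignment of each prime factor of $s$
to one of three places, so $\#\cD=3^k$. Note that $d_0\le st$ and
$d_1,d_2\le z$. For $\bq\in\cQ$, define
\begin{align*}
 R_\phi(\bq)&:=\#\{\bd\in\cD:\ 6d_iq_i+1\text{ is prime for }i=0,1,2\},\\
 R_\sigma(\bq)&:=\#\{\bd\in\cD:\ 6d_iq_i-1\text{ is prime for }i=0,1,2\}.
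\end{align*}
For any $\bd$, the three numbers $6d_iq_i$ have product $v$. They are distinct,
because $q_i$ divides only the $i$th of them. Hence
$v=\phi\bigl(\prod_i(6d_iq_i+1)\bigr)$ if $\bd$ is counted by $R_\phi(\bq)$, and
$v=\sigma\bigl(\prod_i(6d_iq_i-1)\bigr)$ if $\bd$ is counted by
$R_\sigma(\bq)$. So $v$ is a common value whenever
$R_\phi(\bq)R_\sigma(\bq)>0$.

Write
\[
 L_0:=\log x,\qquad L_1=L_2:=\log z,\qquad
 M:=\frac{x}{st\log x},\qquad \mu:=\frac{3^k}{L_0L_1L_2}.
\]
One may think of $M$ as the size of $\cQ$, and of $\mu$ as the mean of $R_\phi$
or $R_\sigma$. By \eqref{eq:sizes}, $\mu\asymp k^{-2}$. The theorem rests on
two moment estimates.

\begin{lem}\label{lem:lower}
Under Hypothesis UL,
\[ \sum_{\bq\in\cQ}R_\phi(\bq)R_\sigma(\bq)\gg M\mu^2. \]
\end{lem}

\begin{lem}\label{lem:upper}
Unconditionally,
\[ \sum_{\bq\in\cQ}R_\phi(\bq)^2R_\sigma(\bq)^2\ll k^{15}M\mu^2. \]
\end{lem}

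Granting these for the moment, we obtain from Cauchy's inequality that
\[
 \#\{\bq\in\cQ:R_\phi(\bq)R_\sigma(\bq)>0\}
 \gg\frac{(M\mu^2)^2}{k^{15}M\mu^2}\asymp\frac{M}{k^{19}}.
\]
As the integers \eqref{eq:v} are distinct, we may sum over $s$ and $t$ to get
\begin{equation}\label{eq:total}
 V_{\phi,\sigma}(x)\gg\frac{x}{k^{19}\log x}
 \sum_{s\in\cS}\frac1s\sum_{t\in\cT}\frac1t.
\end{equation}
By Mertens' estimate, $\sum_{p\le y}1/p=k/3+O(1)$. Omitting at most $k-1$ primes
lowers this sum by at most $1/2+1/3+\dots+1/k\le\log k$. Choosing the prime
factors of $s$ one at a time, and then using Stirling's formula, we find that
\[
 \sum_{s\in\cS}\frac1s\ge\frac{(k/3-\log k-O(1))^k}{k!}
 \gg\frac{(k/3)^k}{k^3\,k!}\gg\frac{(e/3)^k}{k^{7/2}}.
\]
Also, each positive integer up to $x^{1/4}$ is the product of an element of
$\cT$ and an integer with no prime factor exceeding $z^4$. Therefore
\[
 \sum_{t\in\cT}\frac1t\ge\prod_{p\le z^4}\Bigl(1-\frac1p\Bigr)
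 \sum_{n\le x^{1/4}}\frac1n\gg\frac{\log x}{\log z}=\frac{\log x}{ke^{k/3}}.
\]
Inserting these two bounds in \eqref{eq:total} and using \eqref{eq:sizes} gives
\[
 V_{\phi,\sigma}(x)\gg\frac{x}{k^{47/2}}\cdot\frac{e^{2k/3}}{3^k}
 \gg\frac{x}{(\log x)(\log_2x)^{24}},
\]
which is Theorem \ref{thm:main}. It remains to prove the two lemmas.

\subsection{Preliminaries on prime triples}
We recall the upper bound sieve for linear polynomials (see
\cite[Theorem 2.3]{HR74}, combined with the bound $n/\phi(n)\ll\log_2(3n)$).
Let $a_i\ge1$ and $b_i$ be coprime integers for $1\le i\le g$, and suppose that
$E:=\prod_ia_i\prod_{i<j}|a_ib_j-a_jb_i|$ is nonzero. Then for $u\ge2$,
\begin{equation}\label{eq:sieve}
 \#\{1\le n\le u:\text{ every }a_in+b_i\text{ is prime}\}
 \ll_g\frac{u\,(\log_2(3E))^g}{(\log u)^g}.
\end{equation}
The next lemma says that each primality condition imposed on $q_i$ costs a
factor of about $L_i$.

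\begin{lem}\label{lem:triples}
For $i=0,1,2$, let $\cF_i$ be a set of $h_i$ distinct polynomials of the shape
$6aT\pm1$, where $1\le h_i\le4$. Suppose that the integers $a$ lie in $[1,st]$
when $i=0$, and in $[1,z]$ when $i=1,2$. Let $N$ be the number of $\bq\in\cQ$
such that $f(q_i)$ is prime for every $i$ and every $f\in\cF_i$.
\begin{enumerate}
\item[(a)] We have $N\ll k^{15}M/(L_0^{h_0}L_1^{h_1}L_2^{h_2})$.
\item[(b)] If $h_0=h_1=h_2=2$ and Hypothesis UL holds, then
$N\gg M/(L_0L_1L_2)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cP_i$ be the set of primes $q$ such that $f(q)$ is prime for all
$f\in\cF_i$, and let $\pi_i(u):=\#(\cP_i\cap[1,u])$. We consider
$x^{2/3}\le u\le x$ when $i=0$, and $z\le u\le z^4$ when $i=1,2$. In either case
all the integers $a$ are at most $u$. The polynomial $T$ and the members of
$\cF_i$ are pairwise nonproportional, and for these $h_i+1$ polynomials we have
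$1\le E\le(12u)^{10}$. So \eqref{eq:sieve} gives
\begin{equation}\label{eq:piupper}
 \pi_i(u)\ll k^5u/L_i^{h_i+1}.
\end{equation}
In case (b) there are three polynomials, with $\nu(2)=\nu(3)=1$ and
$\nu(p)\le3$ for $p\ge5$. The product over $p$ in Hypothesis UL is then at least
$\prod_{p\ge5}(1-3/p)(1-1/p)^{-3}$, a positive constant. Taking $h=3$ and $A=2$
in the hypothesis, we obtain
\begin{equation}\label{eq:pilower}
 \pi_i(u)\gg u/L_i^3.
\end{equation}

For $i=1,2$, put $w=z^i$, so that $q_i$ ranges over $(w,w^2]$. By partial
summation and \eqref{eq:piupper},
\[
 H_i:=\sum_{\substack{q\in\cP_i\\ w<q\le w^2}}\frac1q
 =\int_w^{w^2}\frac{\pi_i(u)}{u^2}\,du+O\Bigl(\frac{k^5}{L_i^{h_i+1}}\Bigr).
\]
Here $\int_w^{w^2}du/u\asymp L_i$ and $k^5=o(L_i)$. Hence
$H_i\ll k^5/L_i^{h_i}$, and in case (b) also $H_i\gg1/L_i^2$.

Given $q_1$ and $q_2$, put $U:=x/(6^3stq_1q_2)$. Then
$x\ge U\ge x^{3/4}/(6^3z^7)\ge x^{2/3}$, and the number of choices for $q_0$ is
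$\pi_0(U)-\pi_0(x^{1/2})$. By \eqref{eq:piupper}, this is
$\ll k^5M/(q_1q_2L_0^{h_0})$. In case (b) it is $\gg M/(q_1q_2L_0^2)$, by
\eqref{eq:pilower} and the bound $\pi_0(x^{1/2})\le x^{1/2}=o(U/L_0^3)$. Summing
over $q_1$ and $q_2$ gives $N\ll k^5MH_1H_2/L_0^{h_0}$, and in case (b)
$N\gg MH_1H_2/L_0^2$. Both assertions follow.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lower}}
The sum in question counts the choices of $\bc,\bd\in\cD$ and $\bq\in\cQ$ for
which $6c_iq_i+1$ and $6d_iq_i-1$ are prime for $i=0,1,2$. For each of the $9^k$
pairs $(\bc,\bd)$, apply Lemma \ref{lem:triples}(b) with
$\cF_i=\{6c_iT+1,\,6d_iT-1\}$. The total is
$\gg9^kM/(L_0L_1L_2)^2=M\mu^2$. \qed

\subsection{Proof of Lemma \ref{lem:upper}}
We expand the sum in the same way. For each choice of
$\bc,\bc',\bd,\bd'\in\cD$, apply Lemma \ref{lem:triples}(a) with
\[
 \cF_i=\{6c_iT+1,\ 6c_i'T+1,\ 6d_iT-1,\ 6d_i'T-1\}.
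\]
Polynomials with different constant terms are different, so
$h_i=\#\{c_i,c_i'\}+\#\{d_i,d_i'\}$. The resulting bound therefore factors:
\begin{equation}\label{eq:W}
 \sum_{\bq\in\cQ}R_\phi(\bq)^2R_\sigma(\bq)^2\ll k^{15}MW^2,
 \quad\text{where}\quad
 W:=\frac1{L_0L_1L_2}\sum_{\bd,\bd'\in\cD}\ \prod_{i:\,d_i\ne d_i'}\frac1{L_i}.
\end{equation}
Two elements of $\cD$ that agree in two places are equal, so there are just
three kinds of pairs $(\bd,\bd')$.
\begin{enumerate}
\item[(i)] There are $3^k$ pairs with $\bd=\bd'$.
\item[(ii)] At most $3\cdot5^k$ pairs agree in exactly one place. Indeed, if
$d_i=d_i'$, then each prime factor of $s$ either goes to place $i$ in both
triples (one way) or avoids place $i$ in both (four ways).
\item[(iii)] At most $9^k$ pairs agree in no place.
\end{enumerate}
Since every $L_i\ge\log z$, it follows that
\[
 W\le\frac1{L_0L_1L_2}
 \Bigl(3^k+\frac{3\cdot5^k}{(\log z)^2}+\frac{9^k}{L_0L_1L_2}\Bigr)
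 =\mu\Bigl(1+\frac{3\,(5/3)^k}{(\log z)^2}+\mu\Bigr).
\]
Now $(5/3)^k=(1+2/3)^k\le e^{2k/3}\le(\log z)^2$ and $\mu\ll1$. Thus $W\ll\mu$,
and the lemma follows from \eqref{eq:W}. \qed

\medskip
\noindent{\bf Remarks.}
The following comments explain the choice of parameters and play no part in the
proof. With $r$ primes in place of three, the corresponding choices are
$k=r\log_2y$ and $r^k\asymp(\log x)(\log y)^{r-1}$. These give
$\log x\asymp(\log y)^{r\log r-r+1}$. To have $z=x^{o(1)}$ we need the last
exponent to exceed $1$, that is, $r>e$. So three is the least number of primes
for which this construction works.

In the coordinates of \cite{ford98}, a preimage $p_0p_1p_2\cdots$, with its
primes in decreasing order, is described by the numbers
$x_i=\log_2p_i/\log_2x$. The relevant boundary is $\sum_{i\ge1}a_ix_i=1$, where
now $a_i=(i+1)\log(i+1)-i\log i-1$. The construction of \cite{FP1} approaches
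this boundary along longer and longer geometric progressions $x_i=\alpha^i$.
Since $a_1+a_2=3\log3-2>1$, the boundary also contains the point with
$x_1=x_2=1/(3\log3-2)$ and all later coordinates zero. That is the point used
here.

\end{document}
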